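\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sN}{\mathsf N}
\newcommand{\sSh}{\mathsf{Sh}}
\newcommand{\Sh}{\mathrm{Sh}}
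\newcommand{\dd}{\mathbf d}

\begin{document}

\title{Arithmetic occult period maps via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Certain moduli spaces of curves and of point configurations are uniformized
by the periods of auxiliary K3 surfaces. Achter proved that these period maps
are defined over rings of cyclotomic integers with a few primes inverted. We
give a short proof. The descent to a number field, previously imported from
the theory of complex multiplication for K3 surfaces, follows from the theorem
of the fixed part and the fact that primitive cohomology has odd rank. The
integral extension needs no crystalline cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A variety can sometimes be studied more effectively through the periods of a
branched cover than through its own. Take a nonhyperelliptic curve of genus
four. Its canonical model lies on a quadric, and the cyclic triple cover of
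the (resolved) quadric branched along the curve is a K3 surface. Kond\=o
\cite{kondo} used the periods of this surface to identify the moduli space of
such curves with an open subset of a nine-dimensional ball quotient.

Both spaces have arithmetic models, one as a moduli space and the other as a
Shimura variety. Kudla and Rapoport \cite{kr} showed that this \emph{occult}
period map is defined over $\Q(\zeta_3)$, and asked for an integral version.
Achter \cite{achter} supplied one as a case of a general theorem on K3
surfaces. Let $\dd$ denote the data of a polarizing lattice $L$, of
discriminant $\Delta$, and of a purely non-symplectic action of order
$n\ge1$. It determines a stack $\sR^\dd$ of K3 surfaces and an integral
Shimura stack $\sSh^\dd$; the definitions are in
\S\S\ref{sec:lattices}--\ref{sec:shimura}.

\begin{theorem*}[{\cite[Lemmas 6.2 and 6.4]{achter}}]
The complex period map $\sR^\dd_\CC\to\sSh^\dd_\CC$ descends to a morphism
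$\tau:\sR^\dd\to\sSh^\dd$ of stacks over $\Z[\zeta_n,1/2n\Delta]$.
\end{theorem*}

For Kond\=o's datum $\dd_4$, and the stack $\sN_4$ of nonhyperelliptic curves
of genus four, this leads to the result featured in \cite{achter}.

\begin{prop*}[{\cite[Prop.~7.4]{achter}}]
Over $\Z[\zeta_3,1/6]$, the fixed curve and the periods define morphisms
\[
\xymatrix{
\sR^{\dd_4}\ar[r]^{\kappa}\ar[d]_{\tau} & \sN_4\\
\sSh^{\dd_4}
}
\]
On coarse moduli spaces, $\kappa$ is an isomorphism and $\tau_\CC$ is an open
immersion.
\end{prop*}

The purpose of this note is to give a simpler proof of both statements. The
proof in \cite{achter} starts from Rizov's theorem that the period map for
polarized K3 surfaces is defined over $\Q$. Rizov \cite{rizovcm} obtains this
by first proving a reciprocity law for K3 surfaces of Picard number $20$,
using the Shioda--Inose construction. Another proof \cite{mp} uses
Kuga--Satake varieties and Deligne's theorem on absolute Hodge cycles; see
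\cite{yang} for a general framework based on abelian motives.

We replace this input with the following argument. The polarized period map
and its conjugate by an automorphism of $\CC$ give two variations of Hodge
structure, together with a flat adelic isometry $u$ between them. The theorem
of the fixed part shows that $u=c\phi$, where $\phi$ is a rational morphism of
Hodge structures and $c$ is an adelic scalar. The quadratic forms show that
$c^2$ is rational, and the determinants show that $c^{21}$ is rational. Hence
$c$ is rational, and the two maps are equal.

The other steps also become shorter. Smoothness of $\sR^\dd$ follows from
averaging, in place of the crystalline local Torelli theorem. Working at
infinite level removes the need for closed embeddings of moduli stacks or of
Shimura stacks. The fixed curve is identified in all characteristics at once,
without lifting. Besides the theorem of the fixed part, we quote classical
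results on surfaces and in number theory, Borel's algebraicity theorem, and
the formal properties of the canonical models that appear in the statement.
No result of \cite{achter} is used.

Several ideas come from earlier work. Descent by rigidity of a local system is
due to Deligne \cite{deligneniveau}. Andr\'e \cite{andre} applied it to
Kuga--Satake families, and Kudla and Rapoport \cite[\S9]{kr} applied it to
occult period maps, using explicit information on monodromy. The reduction to
the polarized case follows Achter's plan, and the extension property is used
as in \cite{achter,mp}. The treatment of determinants follows Taelman
\cite{taelman}.

Two conventions need care, already over $\CC$. In the orthogonal case one must
allow isometries of determinant $-1$, or else pass to a double cover (Remark
\ref{rem:levels}). In genus four the two rulings of the quadric must be left
unordered, since otherwise $\kappa$ has degree two (Remark
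\ref{rem:rulings}). We obtain the morphisms under either choice of each
convention.

\section{Notation on lattices and groups}\label{sec:lattices}

\subsection{Lattices}
Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice. A hat
denotes tensor product with $\widehat\Z$. A \emph{datum} $\dd$ consists of:
\begin{itemize}
\item a primitive sublattice $L\subset\Lambda$ of signature $(1,r-1)$, with
orthogonal complement $T$;
\item an isometry $\rho$ of $\Lambda$ of finite order $n$ such that, if $n>1$,
then $T=\ker\Phi_n(\rho)$, where $\Phi_n$ is the cyclotomic polynomial;
\item a primitive $n$th root of unity $\zeta\in\CC$ for which
\[
\XX=\{[\omega]\in\PP(T_\CC):\rho\omega=\zeta\omega,\ (\omega,\omega)=0,\
(\omega,\bar\omega)>0\}
\]
is nonempty;
\item a finite subgroup $\Gamma\subset\Or(L)$ commuting with $\rho$.
\end{itemize}
If $n\le2$ we require $r\le19$, as is necessary for $\XX$ to come from a
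Shimura datum. The case $n=1$ is that of a lattice polarization with no group
action. The group $\Gamma$ may be taken to be trivial until
\S\ref{sec:genus4}. Put
\[
\Delta=[L^\vee:L],\qquad E=\Q(\zeta)\subset\CC,\qquad \cO=\Z[\zeta,1/2n\Delta].
\]

\subsection{Groups}
Let $G$ be the centralizer of $\rho$ in $\SO(T_\Q)$. If $n\le2$, this is all
of $\SO(T_\Q)$. If $n\ge3$, then $\rho$ makes $T_\Q$ an $E$-vector space, the
pairing is the trace of a unique Hermitian form, and $G$ is its unitary group.
In that case every isometry commuting with $\rho$ has determinant one.

For rational vector spaces $V$ and $V'$, we say that an isomorphism
$V\otimes\Af\to V'\otimes\Af$ has \emph{rational determinant} if its
determinant with respect to rational bases lies in $\Q\subset\Af$. Set
\[
K=\{k\in\Or(\widehat\Lambda):k\rho=\rho k,\ k|_L\in\Gamma,\ \det k\in\{1,-1\}\}.
\]
The letter $N$ always denotes a positive multiple of $4$, and $K_N\subset K$
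is the kernel of reduction modulo $N$. An element of $K_N$ has determinant
one, and it is trivial on $L$ by Minkowski's lemma. Restriction to $T$
therefore identifies $K_N$ with a neat compact open subgroup of $G(\Af)$. For
$p\nmid 2n\Delta N$, its factor at $p$ is the stabilizer of the self-dual
lattice $T\otimes\Z_p$, which is hyperspecial.

\section{Stacks of K3 surfaces}

\subsection{The moduli problem}
Let $\sP$ be the stack over $\cO$ of triples $(f:Z\to S,\alpha,g)$, where
\begin{itemize}
\item $f$ is a smooth proper algebraic space whose geometric fibers are K3
surfaces;
\item $\alpha:L\to\Pic_{Z/S}(S)$ is, on each geometric fiber, a primitive
isometric embedding whose image contains a big and nef class;
\item $g\in\Aut(Z/S)$ satisfies $g^n=1$ and $g^*\alpha=\alpha\rho$, and $g^*$
acts on $f_*\Omega^2_{Z/S}$ by $\zeta$.
\end{itemize}

\begin{lemma}\label{lem:smooth}
The stack $\sP$ is Deligne--Mumford and smooth over $\cO$.
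\end{lemma}

\begin{proof}
As $\lambda$ runs over the primitive vectors of $L$, the loci where
$\alpha(\lambda)$ is big and nef cover $\sP$. They are open, because the cube
of a big and nef line bundle on a K3 surface is globally generated and has no
higher cohomology \cite[Ch.~2]{huybrechts}. Each maps to the stack of
primitively quasi-polarized K3 surfaces of degree $(\lambda,\lambda)$, which
is Deligne--Mumford of finite type \cite[Prop.~2.1]{maulik}. This map is
representable and locally of finite type, because the Picard and automorphism
functors are. Here primitivity is an open condition: it says that
$L/\ell L\to R^2f_*\mu_\ell$ is injective for each prime $\ell\mid\Delta$.

For smoothness, let $A'\to A$ be a small extension of Artin local
$\cO$-algebras, with kernel $I$ and algebraically closed residue field $k$.
Let $(Z,\alpha,g)\in\sP(A)$ have closed fiber $Z_0$, with tangent sheaf $\cT$.
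Since $H^0(\cT)=H^2(\cT)=0$ \cite[Ch.~9]{huybrechts}, the lifts $Z'$ of $Z$ to
$A'$ have no nontrivial automorphisms and form a nonempty affine space under
$H^1(\cT)\otimes I$. Each lift has an obstruction homomorphism
\[
o:\Pic(Z)\to H^2(\cO_{Z_0})\otimes I.
\]
Since $H^1(\cO_{Z_0})=0$, we have $\Pic(Z')=\ker o$. So we need a lift to
which $g$ extends and for which $o\alpha=0$.

Suppose $n>1$. The group generated by $g$ acts affinely on the space of lifts,
and the average of an orbit is a fixed point $Z'$. Then $g$ extends uniquely
to $Z'$. The extension still satisfies $g^n=1$, and so still acts on $2$-forms
by $\zeta$. Put $\Psi(x)=(x^n-1)/\Phi_n(x)$, so that
$\Psi(\rho)L\subset L\cap T=0$. The map $o$ is equivariant and $g^*$ acts on
its target by $\zeta^{-1}$. Hence $\Psi(\zeta^{-1})\,o\alpha=0$. As $x^n-1$ is
separable over $k$, we have $\Psi(\zeta^{-1})\ne0$ in $k$, and $o\alpha=0$.

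Suppose $n=1$. Translating $Z'$ by $\xi$ changes $o$, up to sign, by cup
product of $\xi$ with the Chern class in $H^1(\Omega^1_{Z_0})$. It thus
suffices that $H^1(\cT)\to\Hom(L,H^2(\cO_{Z_0}))$ be surjective. A nonzero
$2$-form identifies this with the map $H^1(\Omega^1_{Z_0})\to\Hom(L,k)$ given
by the intersection pairing. The span of the Chern classes of $\alpha(L)$
already surjects, because $\Delta\ne0$ in $k$.
\end{proof}

For $n=1$ and ample polarizations, see \cite{bbv} for a study of these stacks
over all of $\Z$.

\subsection{Determinants}
For a projective complex K3 surface $Z$ and $\sigma\in\Aut(\CC)$, \'etale
cohomology gives an isometry
\[
\sigma_*:H^2(Z,\widehat\Z(1))\to H^2(\sigma Z,\widehat\Z(1)).
\]
The next fact is known (compare \cite[Lemma 3.2]{saito} and
\cite[\S5]{taelman}); we include its proof.

\begin{lemma}\label{lem:det}
With respect to Betti cohomology, $\sigma_*$ has rational determinant.
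\end{lemma}

\begin{proof}
In bases of the Betti lattices, each $\ell$-adic determinant is $\pm1$. We
must show that the sign is independent of $\ell$.

Choose a primitive polarization of $Z$, of degree $2d$. The K3 surfaces
embedded by the cube of such a polarization are parametrized by a smooth,
geometrically connected $\Q$-variety $B$ in a Hilbert scheme
\cite[Ch.~5 and Cor.~6.4.4]{huybrechts}. Let $Z$ be the fiber at
$b\in B(\CC)$. Following $\sigma_*$ by parallel transport along a path from
$\sigma b$ to $b$ gives the action of an element of the arithmetic fundamental
group $\pi_1(B,b)$. Parallel transport preserves Betti lattices. So it
suffices to show that the $\{\pm1\}$-valued characters $\det H^2(\Z_\ell(1))$
and $\det H^2(\Z_2(1))$ of this group agree.

Spread the family out over a smooth $\Z[1/m]$-scheme, with $2\ell\mid m$. A
fiber over $\mathbb F_q$ has zeta function $1/\bigl((1-t)P(t)(1-q^2t)\bigr)$,
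where $P(t)=\det(1-t\,\mathrm{Frob}\mid H^2)$ for either choice of
coefficients. The two characters therefore agree on Frobenius elements, and
are equal by the Chebotarev density theorem \cite{serre}.
\end{proof}

\subsection{Level structures}\label{ss:level}
A \emph{frame} of $(Z,\alpha,g)\in\sP(\CC)$ is an isometry
$\eta:\widehat\Lambda\to H^2(Z,\widehat\Z(1))$ of rational determinant such
that $\eta\rho=g^*\eta$ and $\eta|_L\in c_1\alpha\Gamma$. Frames, if they
exist, form a torsor under $K$. They are preserved by parallel transport and,
by Lemma \ref{lem:det}, by $\Aut(\CC/E)$.

By smoothness, each connected component of $[\sP/\Gamma]$ has nonempty
connected generic fiber. So on each component either every complex point has
a frame or none does. Let $\sR=\sR^\dd$ be the union of the components of the
first kind. Any component of a stack $\sR_L$ or $\sR_{L,\underline\chi}$ in
\cite[Lemma 6.4]{achter} is open in some $\sR^\dd$ with $\Gamma=1$: read off
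the datum from a marking of one complex point.

For the same reason, in the finite \'etale cover of $\sR[1/N]$ that classifies
isomorphisms $\Lambda/N\Lambda\to R^2f_*\mu_N$, the reductions of frames are
the complex points of a union $\sR_N$ of components. It is a $K/K_N$-torsor
over $\sR[1/N]$. In particular $\sR=[\sR_4/(K/K_4)]$.

From now on $S$ denotes an affine scheme \'etale over $\sR$, and
$S_N=S\times_\sR\sR_N$. The set $S_\infty(\CC)=\varprojlim S_N(\CC)$ consists
of the points of $S(\CC)$ equipped with a frame.

\section{Periods of complex K3 surfaces}

\subsection{Local periods}\label{ss:local}
For a point $(Z,\alpha,g)$ of $S(\CC)$, let $H\subset H^2(Z,\Q(1))$ be the
orthogonal complement of $\alpha(L)$. It is a polarizable Hodge structure of
\emph{K3 type}: its types are among $(1,-1)$, $(0,0)$, $(-1,1)$, and
$\dim H^{1,-1}=1$.

A frame identifies $(H,g^*)$ with $(T_\Q,\rho)$ at all finite places. The two
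also agree at the real places, because each has signature $(2,20-r)$ and
contains a positive plane in the sum of the eigenspaces for $\zeta$ and
$\bar\zeta$. By the Hasse principle for quadratic and Hermitian forms, there
is an isometry $(H,g^*)\cong(T_\Q,\rho)$. It carries $H^{1,-1}$ to a point of
$\XX$.

Transporting this isometry to nearby fibers gives a local isomorphism from
$S(\CC)$ to $\XX$. Indeed, the local Torelli theorem \cite[Ch.~6]{huybrechts}
identifies the deformation space of $Z$ with a germ of the period quadric. The
classes $\alpha(L)$ extend exactly where the period is orthogonal to them, and
$g$ extends exactly over the fixed locus of $g^*$. In particular $\sR$ has
relative dimension $\dim\XX$ over $\cO$.

\subsection{Rigidity}
Variations of rational Hodge structure are assumed to be polarizable and to
contain a local system of lattices. For such a variation on a smooth connected
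complex algebraic variety, the theorem of the fixed part
\cite[Thm.~7.22]{schmid} says that the Hodge components of a flat global
section are flat.

\begin{lemma}\label{lem:rigid}
Let $H$ and $H'$ be variations of K3 type on a smooth connected complex
variety $B$. Suppose that no proper local subsystem of $H_\CC$ contains
$H^{1,-1}_b$ for every $b\in B$. Then the space $M$ of homomorphisms of local
systems $H\to H'$ has dimension at most one, and consists of morphisms of
Hodge structures.
\end{lemma}

\begin{proof}
By the theorem of the fixed part, $M$ is a Hodge structure of weight zero. An
element of $M^{p,-p}$ with $p>0$ kills every $H_b^{1,-1}$. Its kernel is a
local subsystem, so the element is zero. By complex conjugation, $M$ is purely
of type $(0,0)$.

Let $\phi\in M_\CC$. Its rank is constant on $B$, and is the sum of its ranks
on the three Hodge bundles. These ranks are lower semicontinuous, so each is
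constant. If $\phi$ kills $H_b^{1,-1}$ for one $b$, it therefore does so for
all $b$, and $\phi=0$. Thus $M_\CC$ embeds in the line
$\Hom(H_b^{1,-1},(H'_b)^{1,-1})$.
\end{proof}

\section{Shimura varieties}\label{sec:shimura}

\subsection{Canonical models}
A point of $\XX$ defines a Hodge structure of K3 type on $T_\Q$, and
$(G,\XX)$ is a Shimura datum of abelian type with reflex field $E$. Let
$\Sh_N$ be its canonical model of level $K_N$. We use three standard facts.
\begin{enumerate}
\item[(S1)] A holomorphic map from a smooth complex variety to $\Sh_{N,\CC}$
is algebraic \cite[Thm.~3.10]{borel}.
\item[(S2)] The action of $G(\Af)$ on the tower is defined over $E$. So is the
map of towers induced by any morphism of Shimura data with source $(G,\XX)$
\cite[Cor.~5.4]{deligneshimura}.
\item[(S3)] The $\Sh_N$ have smooth separated models $\cS_N$ of finite type
over $\cO[1/N]$, with finite \'etale transition maps, that satisfy the
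following extension property \cite{kisin,lovering}. Let $v$ be a prime of
$\cO$ above $p$, and let $Y$ be a regular, formally smooth
$\cO_{(v)}$-scheme. Then every $E$-morphism
$Y_E\to\varprojlim_{p\nmid N}\Sh_N$ extends to a morphism
$Y\to\varprojlim_{p\nmid N}\cS_N\otimes\cO_{(v)}$.
\end{enumerate}

\subsection{Complex points}\label{ss:points}
The center of $G$ has compact group of real points, so
\cite[Thm.~5.28]{milne}
\[
\Sh_\infty(\CC):=\varprojlim\Sh_N(\CC)=G(\Q)\backslash\bigl(\XX\times G(\Af)\bigr).
\]
This is the set of isomorphism classes of pairs $(H,\eta)$ of the following
kind. First, $H$ is a rational Hodge structure with a quadratic form and an
automorphism, isomorphic to $(T_\Q,\rho)$ with the Hodge structure of some
$x\in\XX$. Second, $\eta:T\otimes\Af\to H\otimes\Af$ is an equivariant
isometry of rational determinant. Indeed, the identification of $H$ with
$T_\Q$ can be chosen so that $\det\eta=1$, using a rational reflection if
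$n\le2$. It is then unique up to $G(\Q)$, and the pair corresponds to
$[x,\eta]$.

Since $K_4$ is neat, the spaces $H$ form a tautological variation of Hodge
structure on $\Sh_4(\CC)$, with lattices $H\cap\eta(\widehat T)$. Over
$\Sh_N(\CC)$, the reduction of $\eta$ is a flat trivialization of these
lattices modulo $N$.

An element $k\in K$ acts by $(H,\eta)\mapsto(H,\eta\circ k|_T)$, and this
action is defined over $E$ by (S2). This is immediate if $k|_T\in G(\Af)$.
Otherwise $n\le2$, and $k|_T$ is the product of an element of $G(\Af)$ and a
rational reflection $\gamma$. The latter acts by
$[x,a]\mapsto[\gamma^{-1}x,\gamma^{-1}a\gamma]$, which comes from an
automorphism of $(G,\XX)$. By (S3) the action of $K$ extends to $\cS_4$. The
integral Shimura stack is
\[
\sSh=\sSh^\dd=[\cS_4/(K/K_4)].
\]

\subsection{The period map}
By \S\ref{ss:local} there is a $K$-equivariant map
\[
\tau_\infty:S_\infty(\CC)\to\Sh_\infty(\CC),\qquad
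(Z,\alpha,g,\eta)\mapsto(H,\eta|_T).
\]
It induces holomorphic maps $\tau_N:S_N(\CC)\to\Sh_N(\CC)$, which are
algebraic by (S1). As $S$ varies, the maps $\tau_4$ glue to
$\sR_{4,\CC}\to\Sh_{4,\CC}$. The quotient by $K/K_4$ is the complex period map
$\sR_\CC\to\sSh_\CC$.

\section{Arithmetic period maps}

\subsection{The polarized case}

\begin{lemma}\label{lem:polarized}
Suppose that $L$ has rank one, $n=1$ and $\Gamma=1$. Then $\tau_\infty$
commutes with $\Aut(\CC)$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\Aut(\CC)$ and put $\tau'_\infty=\sigma^{-1}\tau_\infty\sigma$.
This map is $K$-equivariant, since $K$ acts on both towers over $\Q$. At each
finite level it is a conjugate $\tau'_N$ of the morphism $\tau_N$, and so is
again a morphism of complex varieties. Let $H$ and $H'$ be the pullbacks of
the tautological variation by $\tau_4$ and $\tau_4'$.

For $t\in S_\infty(\CC)$ above $s\in S_4(\CC)$, write
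\[
\tau_\infty(t)=(H_s,\eta_t),\qquad\tau'_\infty(t)=(H'_s,\eta'_t),\qquad
u_s=\eta'_t\eta_t^{-1}:H_s\otimes\Af\to H'_s\otimes\Af .
\]
Then $u_s$ is an isometry of rational determinant. By $K_4$-equivariance it
depends only on $s$. It respects the adelic lattices, and it is flat modulo
every $N$, being the ratio of two flat trivializations on $S_N(\CC)$. Hence
$u_s$ commutes with monodromy.

Restrict to the connected component of $s$. By \S\ref{ss:local}, the lines
$H^{1,-1}$ near $s$ fill an open subset of a smooth $19$-dimensional quadric
in $\PP(H_{s,\CC})$. They therefore span $H_{s,\CC}$, and Lemma
\ref{lem:rigid} applies. Taking monodromy invariants commutes with extension
of scalars from $\Q$ to $\Af$, so
\[
u_s=c\,\phi
\]
for some $c\in\Af$ and some morphism of rational Hodge structures
$\phi:H_s\to H'_s$. Both $c$ and $\phi$ are invertible, because $u_s$ is.

Since $u_s$ is an isometry, $c^2\in\Q^\times$. Since
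$\det u_s=c^{21}\det\phi$ is rational, $c^{21}\in\Q^\times$. Hence
$c\in\Q^\times$. Thus $u_s$ is a rational Hodge isometry carrying $\eta_t$ to
$\eta'_t$, which means that $\tau_\infty(t)=\tau'_\infty(t)$.
\end{proof}

\subsection{Descent in general}

\begin{lemma}\label{lem:descent}
For every datum, each $\tau_N$ is defined over $E$.
\end{lemma}

\begin{proof}
A complex morphism between $E$-varieties is defined over $E$ if it commutes
with $\Aut(\CC/E)$ on complex points \cite[Prop.~13.1]{milne}. So it suffices
to show that $\tau_\infty(\sigma t)=\sigma\tau_\infty(t)$ for every
$\sigma\in\Aut(\CC/E)$ and every $t=(Z,\alpha,g,\eta)\in S_\infty(\CC)$.

Choose a primitive $\lambda\in L$ such that $\eta(\lambda)$ is big and nef.
Use a superscript $\lambda$ for the datum with lattice $\Z\lambda$, $n=1$ and
$\Gamma=1$. Then $t^\lambda=(Z,\eta|_{\Z\lambda},\mathrm{id},\eta)$ is a
framed point for this datum. Write $\lambda^\perp_\Q=T_\Q\oplus W$. Extension
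by the identity on $W$ is a morphism of Shimura data, and it induces
\[
j:\Sh_\infty(\CC)\to\Sh^\lambda_\infty(\CC),\qquad
(H,\eta)\mapsto(H\oplus W,\eta\oplus1),
\]
where $W$ has type $(0,0)$. The map $j$ is injective. Indeed, an isomorphism
from $j(H,\eta)$ to $j(H',\eta')$ must equal $\eta'\eta^{-1}\oplus1$, so it
restricts to an equivariant isomorphism $(H,\eta)\cong(H',\eta')$.

By construction $j\tau_\infty(t)=\tau_\infty^\lambda(t^\lambda)$, and likewise
for $\sigma t$. Lemma \ref{lem:polarized} and (S2) now give
\[
j\tau_\infty(\sigma t)=\tau^\lambda_\infty(\sigma t^\lambda)
=\sigma\tau^\lambda_\infty(t^\lambda)=\sigma j\tau_\infty(t)
=j\sigma\tau_\infty(t).\qedhere
\]
\end{proof}

\subsection{Extension over the integers}

\begin{proposition}\label{prop:integral}
The period map of level $4$ extends to a $K/K_4$-equivariant morphism
$\sR_4\to\cS_4$ over $\cO$. Its quotient is a morphism $\tau:\sR\to\sSh$ over
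$\cO$ whose complex fiber is the period map.
\end{proposition}

\begin{proof}
Let $v$ be a prime of $\cO$ above $p$, and put
$Y=\varprojlim_{p\nmid N}S_N\otimes\cO_{(v)}$. This is a profinite \'etale
Galois cover of $S_4\otimes\cO_{(v)}$, so it is regular and formally smooth by
Lemma \ref{lem:smooth}. By Lemma \ref{lem:descent} and (S3), the maps $\tau_N$
extend to $Y$. The resulting morphism $Y\to\cS_4$ is invariant under the
covering group, because its generic fiber is. It therefore descends to
$S_4\otimes\cO_{(v)}$.

As $v$ was arbitrary, the rational map $\tau_4$ from $S_4$ to $\cS_4$ is
defined at every point. The extension is unique, since $S_4$ is flat over
$\cO$ and $\cS_4$ is separated. Hence it is equivariant and compatible with
change of $S$, and the extensions glue.
\end{proof}

This proves the Theorem.

\begin{remark}\label{rem:levels}
Other choices of level follow at once. For $n\ge3$, the target in
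\cite[\S5.3]{achter} has as its level the full stabilizer of $\widehat T$, and
one composes $\tau$ with the projection to that stack. For $n\le2$ and
$\Gamma=1$, our $K$ is the group of \cite[\S5]{taelman} and
\cite[Rem.~6.3]{achter}. Dividing $\sR_4\to\cS_4$ only by the elements of
determinant one gives the version with level contained in $\SO(T)(\Af)$. Its
source is the orientation cover of $\sR$, as in \cite{mp}.
\end{remark}

\section{From curves of genus four to K3 surfaces}\label{sec:genus4}

Take $L=U(3)$, $n=3$, $\rho|_L=1$ and $\Gamma=\Or(L)$, so that
$\cO=\Z[\zeta_3,1/6]$. The group $\Gamma$ has order four; it is generated by
$-1$ and the exchange of the two standard isotropic vectors. Let $\sR'$ be the
union of the components of $[\sP/\Gamma]$ on which $H^2(Z,\Q_2)^g$ has
dimension two. There $\alpha(L)=\Pic(Z)^g$ by primitivity, and this lattice
always contains an ample class. So the geometric points of $\sR'$ are the
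pairs $(Z,g)$ such that
\begin{equation}\label{eq:pairs}
g^3=1,\qquad g^*|_{H^0(\Omega^2_Z)}=\zeta,\qquad
\dim H^2(Z,\Q_2)^g=2,\qquad\Pic(Z)^g\cong U(3).
\end{equation}

\subsection{The fixed curve}
Over $\CC$, the following correspondence is due to Kond\=o \cite{kondo}; see
also \cite{as}.

\begin{lemma}\label{lem:curve}
Over an algebraically closed field that is an $\cO$-algebra,
$(Z,g)\mapsto Z^g$ is a bijection from isomorphism classes of pairs satisfying
\eqref{eq:pairs} to isomorphism classes of smooth nonhyperelliptic curves of
genus four.
\end{lemma}

\begin{proof}
Since $3$ is invertible, $g$ is formally linearizable at each fixed point. Its
eigenvalues on the cotangent space have product $\zeta$, so they are
$(1,\zeta)$ or $(\zeta^2,\zeta^2)$. Thus $Z^g$ is the disjoint union of $m$
points and a smooth curve $C$, possibly empty or disconnected. The trace of
$g$ on $H^2$ is $2-10=-8$. By the Lefschetz formula \cite[Thm.~3.2]{dl}, $Z^g$
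has Euler characteristic $-6$. Adjunction gives $e(C)=-C^2$, so
\[
C^2=m+6.
\]

Let $\pi:Z\to Y=Z/\langle g\rangle$ be the quotient, so that $\pi^*K_Y=-2C$.
The minimal resolution $\widetilde Y$ has one $(-3)$-curve over each of the
$m$ singular points. Hence $K_{\widetilde Y}^2=(4C^2-m)/3$ and
$e(\widetilde Y)=4+m$. Also $H^i(\cO_{\widetilde Y})=H^i(\cO_Z)^g=0$ for
$i>0$. Noether's formula now gives
\[
2C^2+m=12.
\]
Therefore $m=0$ and $C^2=6$. Each component of $C$ has its class in $U(3)$.
Its square is divisible by $6$ and at least $-2$, so it is nonnegative. The
components are disjoint and one has positive square, so the Hodge index
theorem shows that $C$ is connected.

The surface $Y$ is smooth, with $H^1(\cO_Y)=0$, $b_2=2$, and $-K_Y$ big and
nef. By Castelnuovo's criterion it is rational, hence a Hirzebruch surface
$\mathbb F_a$ with $a\le2$. Its intersection form is even, because $\pi^*$
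multiplies it by three. So $a\in\{0,2\}$, and $Y$ is the minimal resolution of
a quadric $Q\subset\PP^3$ of rank four or three. If $h$ is the hyperplane
class, then $K_Y=-2h$.

The branch curve $B\cong C$ satisfies $\pi^*B=3C$, so $B\in|3h|$. It misses
the exceptional curve, if there is one, and is cut out on $Q$ by a cubic form
$F$. Thus $B$ is a canonically embedded curve of genus four, and $Q$ is the
unique quadric containing it. The cyclic cover $\pi$ is given by a cube root
of $\cO_Y(B)$, which must be $\cO_Y(h)$ since $\Pic(Y)$ is torsion-free. Hence,
inside the total space of $\cO_Y(h)$,
\begin{equation}\label{eq:cover}
Z=\{w^3=F\},\qquad g^*w=\zeta w.
\end{equation}
In particular $C$ determines $(Z,g)$.

Conversely, the canonical model of a nonhyperelliptic curve of genus four is
the intersection of an irreducible quadric $Q$ with a cubic $F$. Being smooth,
it avoids any vertex of $Q$. Define $Y$ as above, and $(Z,g)$ by
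\eqref{eq:cover}. Then $Z$ is smooth, $K_Z=\pi^*(K_Y+2h)=0$, and
$H^1(\cO_Z)=\bigoplus_{i=0}^2H^1(\cO_Q(-i))=0$. So $Z$ is a K3 surface.
Evaluation at a fixed point shows that $g^*$ acts on $2$-forms by $\zeta$, and
$H^2(Z,\Q_2)^g=H^2(Y,\Q_2)$ has dimension two. An invariant line bundle can be
linearized so that $g$ acts trivially on it along the connected curve $Z^g$,
and it then descends to $Y$. Hence $\Pic(Z)^g=\pi^*\Pic(Y)\cong U(3)$.
\end{proof}

\subsection{Coarse moduli}
Stacks of smooth K3 surfaces need not be separated, and we use coarse moduli
spaces in Mumford's sense. That is, a coarse moduli space is a morphism to a
scheme that is bijective on isomorphism classes of geometric points and
initial among morphisms to schemes. Write $|\sN_4|$ for the coarse moduli
space of $\sN_4$.

\begin{lemma}\label{lem:coarse}
The fixed locus defines a morphism $\kappa:\sR'\to\sN_4$ over $\cO$. The stack
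$\sR'$ is connected, and $\sR'\to|\sN_4|$ is a coarse moduli space.
\end{lemma}

\begin{proof}
In a smooth proper family, the fixed locus of an automorphism of invertible
order is smooth and proper over the base \cite[Prop.~3.4]{edixhoven}. So Lemma
\ref{lem:curve} gives a morphism $\kappa$ that is bijective on isomorphism
classes of geometric points.

Each component of $\sR'$ belongs to a datum with $\dim_ET_\Q=10$, and so has
relative dimension nine by \S\ref{ss:local}. Thus $\kappa$ is a morphism with
zero-dimensional fibers between smooth Deligne--Mumford stacks of the same
dimension. It is therefore flat. Being bijective, it is faithfully flat and a
homeomorphism. Since $\sN_4$ is connected, so is $\sR'$.

The stack $\sR'\times_{\sN_4}\sR'$ is flat over $\sN_4$. It is \'etale over
the generic point, because the generic fiber of $\kappa$ is reduced and
zero-dimensional in characteristic zero. Hence it is reduced. Given a morphism
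from $\sR'$ to a scheme, its two pullbacks to this stack agree on geometric
points by Lemma \ref{lem:curve}, and so they are equal. By flat descent the
morphism factors uniquely through $\sN_4$, and thus through $|\sN_4|$.
\end{proof}

\subsection{The occult period map}
Let $\dd_4$ be the datum given by a marking of one complex point of $\sR'$. By
connectedness, $\sR'=\sR^{\dd_4}$.

The discriminant form of $U(3)$ is a hyperbolic plane over $\mathbb F_3$, and
$\Gamma$ maps isomorphically onto its orthogonal group. So every isometry of
$\widehat T$ extends uniquely to an isometry of $\widehat\Lambda$ that acts on
$L$ through $\Gamma$. It follows that $K$ is the full stabilizer of
$\widehat T$ in $G(\Af)$. Thus $\sSh^{\dd_4}$ is exactly the unitary Shimura
stack of \cite[\S\S5.3, 7.2]{achter}.

\begin{proposition}
The morphisms $\kappa:\sR^{\dd_4}\to\sN_4$ and
$\tau:\sR^{\dd_4}\to\sSh^{\dd_4}$ are defined over $\Z[\zeta_3,1/6]$. On coarse
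moduli spaces, $\kappa$ is an isomorphism and $\tau_\CC$ is an open immersion.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:integral} and Lemma \ref{lem:coarse}, only the last
claim remains. It is Kond\=o's theorem, and we recall how it follows from the
global Torelli theorem. The proof of Lemma \ref{lem:coarse} applies over $\CC$
as well, so $\tau_\CC$ induces a morphism $|\sN_4|_\CC\to\Sh_{4,\CC}/(K/K_4)$
of normal varieties of dimension nine. By Zariski's main theorem, it suffices
to prove injectivity.

Suppose $(Z,g)$ and $(Z',g')$ have the same image. Then they have frames
$\eta$ and $\eta'$ with the same image under $\tau_\infty$. The isometry
$\phi=\eta'\eta^{-1}$ is rational both on the invariant lattice and on its
complement. So it is a Hodge isometry $H^2(Z,\Z(1))\to H^2(Z',\Z(1))$
intertwining $g^*$ and $g'^*$.

Let $\mathcal W$ be the Weyl group of $Z'$. There is a unique
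$w\in\{\pm1\}\times\mathcal W$ such that $w\phi$ preserves ample cones
\cite[Ch.~8]{huybrechts}. The conjugate of $w$ by $g'^*$ has the same
property, so $w$ commutes with $g'^*$. By the global Torelli theorem
\cite[Thm.~7.5.3]{huybrechts}, $w\phi$ is induced by a unique isomorphism
$Z'\to Z$. By uniqueness, this isomorphism intertwines $g'$ and $g$.
\end{proof}

\begin{remark}\label{rem:rulings}
Read literally, the stack $\sR^\circ_{L_4,\underline\chi_4}$ of \cite{achter}
remembers $\alpha$ up to sign. It is then an \'etale double cover of
$\sR^{\dd_4}$, and $\kappa$ and $\tau$ pull back to it over
$\Z[\zeta_3,1/6]$. However, a curve without automorphisms on a smooth quadric
has two nonisomorphic preimages in that stack, one for each ordering of the
rulings. The assertions about coarse spaces therefore require dividing by the
exchange of rulings, as we have done.
\end{remark}

\begin{remark}
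Proposition \ref{prop:integral} also gives the arithmetic period maps for the
other K3 constructions in \cite[\S\S7.3--7.6]{achter}. For curves of genus
three, curves of genus six, five points on a line and six points on a line,
the pair $(n,\Delta)$ is $(4,2^8)$, $(2,2^5)$, $(5,5^3)$ and $(3,3^4)$
respectively. The maps are thus defined over $\Z[i,1/2]$, $\Z[1/2]$,
$\Z[\zeta_5,1/10]$ and $\Z[\zeta_3,1/6]$. We do not revisit the description of
the fixed loci in those examples, nor the separate treatment of cubic surfaces
by intermediate Jacobians.
\end{remark}

\end{document}
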